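\documentclass[preprint]{epl}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Imaging exploding atom-clusters by x-ray free electron lasers without gating}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Single molecule imaging by x-ray Free Electron Laser (X-FEL) pulses relies on a pattern that is integrated over the Coulomb explosion of the sample. Jurek \emph{et al.} \cite{JOF} recovered a model cluster from such a pattern only after cutting off at least half of the pulse, and the later theory of ungated data left out the correlated motion of the nuclei. Here we prove that the pattern of the whole pulse determines the initial structure of a disordered cluster. The explosion may be unknown and correlated, and the intact cluster may scatter only a small part of the photons. We require that no Bragg peaks or strong compression develop and that displaced atoms do not settle in another arrangement. All but a small fraction of the atoms are then located, from data whose resolution and relative noise depend at most on powers of the logarithm of the number of atoms. We verify the conditions for a Coulomb expansion over many interatomic distances. The result is asymptotic and does not provide a fast algorithm.
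\end{abstract}

\section{Introduction}
An X-FEL pulse destroys the molecule that it images \cite{Neutze}. The detector cannot resolve this process in time, so it adds the pattern of the intact structure to those of all later configurations. Jurek, Oszl\'anyi and Faigel \cite{JOF} simulated the explosion of a 200-atom carbon cluster and applied Fienup's algorithm to the composite pattern. The structure was recovered when integration stopped after 25--50\% of the photons, and they concluded that fast gating is needed. Studies based on $R$-factors led to similar limits on the pulse length \cite{HauRiege}.

Part of the damage has since been brought under control. Ionization can be corrected for when the nuclei are at rest \cite{Quiney,Kozlov}. In crystals the Bragg signal switches itself off as disorder grows \cite{Barty}. Martin \emph{et al.} \cite{Martin} found a similar self-gating for single molecules, and theirs is the work closest to ours. They assume spatially uncorrelated damage, for which the mean pattern is the undamaged one times a radial factor, plus a smooth background. The Coulomb explosion is explicitly excluded. It moves the atoms collectively and produces speckles of its own, which no radial factor can remove.

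The phase problem has a separate mathematical literature. Uniqueness and stability are known for several classes of sparse objects \cite{Ranieri,Jaganathan,Ghosh,Zhang}. These results refer to one static object, whereas most of a composite pattern may come from configurations other than the one we want.

In the present work we treat the composite pattern directly, with no equation of motion for the explosion. The main step is to show that speckles cannot imitate a disordered structure: if a candidate structure correlates with the pattern, then large pieces of it really occur during the explosion. The initial structure is then singled out as the only one in which the atoms linger. We first describe the model and the reconstruction criterion, then prove the result, and finally apply it to a Coulomb expansion.

\section{The cluster and its explosion}
The cluster $X=\{x_1,\dots,x_N\}$ has interatomic distances of at least $a$. It is drawn from an ensemble described by a parameter $K\ge2$. The atoms lie in a region $\Omega$ of volume at most $KNa^3$, and for every $n$ the $n$-point density is at most $\rho^n$, where $\rho=K/a^3$. This is Ruelle's bound \cite{Ruelle}, and it is our definition of disorder. It holds, for example, when atoms are scattered independently around lattice sites by a fixed fraction of the spacing.

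Every pulse hits a replica of $X$. A \emph{snapshot} $Y$ lists the positions $y_j$ and scattering strengths $0\le f_j\le1$ of the atoms at one instant of one explosion. Brackets $\av{\cdot}$ denote the average over the explosions and over the entire pulse, weighted by its intensity. As in \cite{JOF}, we assume that the orientations have been sorted \cite{Loh}. The composite pattern is
\begin{equation}
J(q)=\av{|F_Y(q)|^2},\qquad F_Y(q)=\sum_j f_je^{iq\cdot y_j}.
\end{equation}
It is measured in the band $q_0\le|q|\le1/\delta$, and $\Omega$ lies within $N^2\delta$ of the origin. We put
\begin{equation}
\eta=(\delta/a)^3+1/N,\quad \gamma=(q_0\delta)^3,\quad L=K\log N,\quad \ell=100\,\delta\log^2N .
\end{equation}
The letter $C$ stands for absolute constants, which may differ from line to line, and $A\lesssim B$ means $A\le L^CB$.

Fix a tolerance $\Delta\ge\ell$ and call atom $j$ \emph{displaced} if $|y_j-x_j|>\Delta$. The explosion may depend on $X$ in any way, subject to three conditions.

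(A) \emph{Some photons see the initial structure.} For every $j\ne l$, the average of $f_jf_l$, counted only when both atoms are within $\delta$ of their initial positions, is at least $\alpha>0$.

(B) \emph{The cluster neither crystallizes nor collapses.} Apart from a fraction $N^{-3}$, the snapshots are \emph{regular}. This means that $|F_Y|^2\le KN$ in the band, no ball of radius $a$ holds more than $K$ atoms, and all atoms are within $N^2\delta$ of the origin.

(C) \emph{Displaced atoms do not settle.} For every set $Z$ of $N$ points at mutual distances of at least $a$, we have $\av{b_Z(Y)}\le\beta$, where
\begin{equation}
b_Z(Y)=\max_{\sigma=\pm1,\;z}\ \frac1N\sum_{j\ \mathrm{displaced}}f_j\,\mathbf 1\{\mathrm{dist}(\sigma y_j+z,Z)\le\ell\}.
\end{equation}

The number $\alpha$ corresponds to the useful part of the pulse in \cite{JOF}. Some condition like (C) is necessary: if the cluster spent equal parts of the pulse in two arrangements, the pattern could not tell which came first. The three conditions allow different regions, such as the core and the surface, to explode at different times.

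Let $0<\epsilon<1$ be the fraction of atoms that we are prepared to miss. We assume that
\begin{equation}\label{small}
\mathcal E:=\eta^{1/8}+\eta^{1/3}\Delta/\delta+\gamma+\beta\ \le\ \epsilon\alpha L^{-C_*},
\end{equation}
where $C_*$ is a sufficiently large absolute constant. In particular, $N$ is large and $\Delta<a/100$.

The measured pattern may contain noise and an unknown smooth background $B$:
\begin{equation}\label{noise}
|J_{\mathrm{obs}}-J-B|\le c_*\epsilon\alpha N\quad\mbox{in the band}.
\end{equation}
Here $c_*>0$ is a small absolute constant, and $B$ is the Fourier transform of a signed measure of total variation at most $KN$, carried by $|r|\le a/2$. Since $N$ is the natural scale of $J$, eq.~(\ref{noise}) permits a relative noise that is independent of the size of the cluster. Form factors of atoms with radius below $a/4$ are included by drawing each $y_j$ from the electron cloud of its atom. This changes $J$ only by a term of the type $B$, and (A)--(C) then refer to these snapshots.

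\section{The reconstruction criterion}
We work with a filtered Patterson function \cite{Buerger}. Fix an even function $k_0\ge0$ with $k_0\ge1$ for $|r|\le2$ and $k_0(r)\le Ce^{-\sqrt{|r|}}$, whose Fourier transform vanishes outside the unit ball. A multiple of the squared transform of a narrow Gevrey bump will do. Fix also a real even Schwartz function $\chi$ whose transform equals 1 on the unit ball. Put
\begin{equation}
k(r)=k_0(r/\delta)-w(r),\qquad w=k_0(\cdot/\delta)*q_0^3\chi(q_0\,\cdot).
\end{equation}
Then $\hat k$ vanishes outside the band, $|\hat k|\le C\delta^3$, and $|w(r)|\le C\gamma(1+q_0|r|)^{-4}$.

Divide space into cubic \emph{cells} of edge $\delta$, and let $\|g\|_*$ be the sum over the cells of the supremum of $|g|$. For any point $z$ and any set $P$ with at most $K$ points in every ball of radius $a$, the bounds above give
\begin{equation}\label{kernel}
\|k\|_*\le C,\qquad \sum_{p\in P}|w(z-p)|\lesssim\gamma+\eta,\qquad k_0(r/\delta)\le CN^{-10}\ \ (|r|>\ell).
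\end{equation}
We also use the Plancherel--P\'olya inequality \cite{PP} and its dual. If a finite list of points $P$ has at most $n$ entries in each cell, and $\hat g$ vanishes for $|q|>1/\delta$, then
\begin{equation}\label{PP}
\sum_{p\in P}|g(p)|^2\le Cn\delta^{-3}\|g\|_2^2,\qquad
\delta^3\!\int_{|q|\le1/\delta}|F_P|^2\,dq\le Cn|P|,
\end{equation}
where $F_P(q)=\sum_{p\in P}e^{iq\cdot p}$.

The filtered Patterson function is
\begin{equation}
h(r)=\int\frac{dq}{(2\pi)^3}\,\hat k(q)J(q)e^{iq\cdot r}=\av{h_Y(r)},\qquad
h_Y(r)=\sum_{j,l}f_jf_l\,k(r-y_j+y_l).
\end{equation}
The same integral of $J_{\mathrm{obs}}$ defines $h_{\mathrm{obs}}$.

The candidate structures must look disordered in the following sense. Set $\lambda=\eta^{1/8}$, $\mu=\lambda^2$ and $\tau=N/\lambda$. A \emph{trial function with $m$ points} has the form
\begin{equation}
\Psi(r)=\mu^{-3}\sum_{p\in P_0,\ p'\in P_1,\ p''\in P_2}g_{p'}g_{p''}\,k(r-p-p'+p''),
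\end{equation}
with weights in $[0,1]$. The three lists have at most $N$ points each and $m$ points in total, all within $N^2\delta$ of the origin. A set $Z\subset\Omega$ of $N$ points at mutual distances of at least $a$ is \emph{typical} if it has two properties, in which $C_0$ is a fixed absolute constant.

(T1) For either sign, each cell contains at most $L^{C_0}\eta N$ of the vectors $x\pm x'$ with distinct $x,x'\in Z$.

(T2) Every trial function satisfies
\begin{equation}
\sum_{x\in Z}\min(|\Psi(x)|,\tau)\le L^{C_0}\left[(N/a^3)^{1/2}\|\Psi\|_2+(m+1)\tau\right].
\end{equation}
The second property says that a function built from few points cannot predict many atoms.

\medskip\noindent\textbf{Lemma 1.} \emph{For a suitable $C_0$, the cluster $X$ is typical with probability at least $1-1/N$.}

\smallskip\noindent\emph{Proof.} Fix a cell and a sign. An atom occurs in at most two of the ordered pairs counted in (T1), so $3n$ such pairs include $n$ disjoint ones. The expected number of families of $n$ disjoint pairs is at most
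\[
(\rho^2|\Omega|\delta^3)^n/n!\le(eK^3\eta N/n)^n .
\]
Take $n=\lceil C(K^3\eta N+\log N)\rceil$ and sum over the at most $CN^6$ relevant cells. This gives (T1). The use of disjoint pairs follows \cite{ET}.

For (T2), round the coordinates to multiples of $\delta N^{-20}$ and the weights to multiples of $N^{-20}$. This changes $\Psi$ by less than $N^{-10}$ and leaves at most $N^{C(m+1)}$ functions with $m$ points. For one of them let $\phi=\min(|\Psi|/\tau,1)$. We have $2^{\sum\phi(x_j)}\le\prod(1+\phi(x_j))$, and by Ruelle's bound the product has expectation at most $\exp(\rho\int_\Omega\phi)$. Markov's inequality and a union bound give, with probability at least $1-1/(2N)$,
\[
\sum_j\phi(x_j)\le2\rho\int_\Omega\phi+C(m+1)\log N
\]
for all rounded functions. The rounding error is absorbed in the term $\tau$, and $\rho\int_\Omega|\Psi|\le\rho|\Omega|^{1/2}\|\Psi\|_2$ completes the proof. $\square$

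\medskip
We \emph{accept} a typical set $Z$ if, for all disjoint subsets $U,W\subset Z$,
\begin{equation}\label{test}
\sum_{x\in U,\ x'\in W}h_{\mathrm{obs}}(x-x')\ \ge\ \alpha|U||W|-\frac{\epsilon\alpha N^2}{100}.
\end{equation}
In words, the vectors between any two parts of $Z$ must be supported by the data. The criterion uses the bounds $\alpha$ and $K$ but no model of the explosion.

\section{Speckle correlation and atomic overlap}
Fix a typical set $Z$ and a regular snapshot $Y$. For a sign $\sigma$, consider the $N^2$ vectors $x-\sigma y_j$ with $x\in Z$. Many of them fall close together when a large piece of $Z$ is a translate of a piece of $\sigma Y$. Tile space by cubes of edge $d$, with $\delta\le d\le a$, and call a cube \emph{heavy} if it contains at least $\theta N$ of these vectors. All other cubes are \emph{light}.

\medskip\noindent\textbf{Lemma 2.} \emph{There is an absolute $C_1$ such that, if $\theta^2\ge L^{C_1}\eta(d/\delta)^3$, the heavy cubes together contain at most $2N$ vectors. In particular there are at most $2/\theta$ heavy cubes.}

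\smallskip\noindent\emph{Proof.} Suppose that $n$ heavy cubes contain $p\ge n\theta N$ vectors, of which $p_j$ involve atom $j$. If $x-\sigma y_j\in Q$ and $x'-\sigma y_j\in Q'$, then $x-x'\in Q-Q'$. For given cubes $Q,Q'$, property (T1) allows $\lesssim\eta(d/\delta)^3N$ such pairs $x\ne x'$, and each pair allows at most $K$ values of $j$. Hence
\[
\frac{p^2}{N}\le\sum_jp_j^2\le p+L^C\eta(d/\delta)^3Nn^2\le p+\frac{p^2}{2N}
\]
if $C_1$ is large enough. Thus $p\le2N$. $\square$

\medskip
Apply this to the cells, with $\theta=(L^{C_1}\eta)^{1/2}$. Call $(x,j,\sigma)$ a \emph{match} if $x-\sigma y_j$ lies in a cell that is heavy for the sign $\sigma$. There are at most $4N$ matches. Moreover, for every function $g$,
\begin{equation}\label{heavy}
\sum_{Q\ \mathrm{heavy}}\ \sup_{z\in Q}\ \sum_{x'\in Z}\sum_l|g(z-x'+\sigma y_l)|\le CN\|g\|_* .
\end{equation}
Indeed, the at most $2N$ vectors $x'-\sigma y_l$ in heavy cells contribute at most $C\|g\|_*$ each. Those in light cells contribute at most $C\theta N\|g\|_*$ for each of the at most $2/\theta$ cells $Q$.

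For disjoint $U,W\subset Z$ define
\begin{equation}
G_\sigma(z)=\sum_{x'\in W}\sum_lf_l\,k(z-x'+\sigma y_l),\qquad
\psi(x)=\sum_{x'\in W}h_Y(x-x').
\end{equation}
For either sign, $\psi(x)=\sum_jf_jG_\sigma(x-\sigma y_j)$. The contribution of the matches is
\begin{equation}
M(x)=\sum_{(j,\sigma):\ (x,j,\sigma)\ \mathrm{is\ a\ match}}f_jG_\sigma(x-\sigma y_j).
\end{equation}
Everything else consists of accidental coincidences of interatomic vectors. These can greatly outnumber the matched terms, but they cancel.

\medskip\noindent\textbf{Lemma 3.} \emph{For every typical $Z$, regular $Y$ and disjoint $U,W\subset Z$,}
\begin{equation}\label{key}
\sum_{x\in U}|\psi(x)-M(x)|\lesssim\eta^{1/8}N^2 .
\end{equation}

\noindent\emph{Proof.} We show that $\psi-M$ can be computed from a small random sample of the points, after which (T2) applies. Approximating a convolution by sampling is an idea of Maurey \cite{Pisier} and of Croot and Sisask \cite{CS}.

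First, Parseval's identity, (B) and eq.~(\ref{PP}) give
\begin{equation}\label{norms}
\delta^{-3}\|h_Y\|_2^2\lesssim N^2,\qquad \delta^{-3}\|G_\sigma\|_2^2\lesssim N^2,\qquad \delta^{-3}\|\psi\|_2^2\lesssim N^3 .
\end{equation}
For a given $x$, a cell contains $x-\sigma y_j$ for at most $K$ values of $j$. So eq.~(\ref{heavy}) gives $|M(x)|\lesssim N$, and together with eqs.~(\ref{PP}) and (\ref{norms}),
\begin{equation}\label{l2}
\sum_{x\in U}|\psi(x)-M(x)|^2\lesssim N^3 .
\end{equation}

Now take independent variables $\zeta_{x'}$, $\zeta'_j$, $\zeta''_l$, each equal to $1/\mu$ with probability $\mu$ and to zero otherwise. Let $\mathsf E$ denote their expectation. Then
\[
\Psi(r)=\sum_{x'\in W}\sum_{j,l}\zeta_{x'}\zeta'_j\zeta''_l\,f_jf_l\,k(r-x'-y_j+y_l)
\]
is a trial function with $\mathsf E\,m\le3\mu N$. Independence, Parseval's identity and eq.~(\ref{PP}) yield
\[
\delta^{-3}\,\mathsf E\|\Psi\|_2^2\le C\delta^3\!\int_{\mathrm{band}}\Big(|F_W|^2+\frac N\mu\Big)\Big(|F_Y|^2+\frac N\mu\Big)^2dq\lesssim\frac{N^3}{\mu^3}.
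\]
Therefore (T2) gives
\begin{equation}\label{trial}
\mathsf E\sum_{x\in U}\min(|\Psi(x)|,\tau)\lesssim(\eta/\mu^3)^{1/2}N^2+(\mu N+1)\tau\lesssim\lambda N^2 .
\end{equation}

Write each random variable as 1 plus a centred part and expand:
\begin{align}
\Psi(x)=\psi(x)&+\sum_{x'\in W}(\zeta_{x'}-1)h_Y(x-x')+\sum_j(\zeta'_j-1)f_jG_+(x-y_j)\nonumber\\
&+\sum_l(\zeta''_l-1)f_lG_-(x+y_l)+D_2(x). \label{expand}
\end{align}
Here $D_2$ collects the terms with at least two centred factors. Call $x$ \emph{spoiled} if $\zeta'_j\ne0$ for a match $(x,j,+)$, or $\zeta''_l\ne0$ for a match $(x,l,-)$. On average at most $4\mu N$ points are spoiled. At every other point the matched terms in eq.~(\ref{expand}) add up to $-M(x)$. There we have $\psi-M=\Psi-D$, where $D$ consists of the sum over $x'$, the unmatched terms in the sums over $j$ and $l$, and $D_2$.

We estimate these parts of $D$ in mean square, summed over $x\in U$. Each centred factor has variance at most $1/\mu$. By (T1) the vectors $x-x'$ number $\lesssim\eta N$ per cell, so eqs.~(\ref{PP}) and (\ref{norms}) bound the first part by $\lesssim\eta N^3/\mu$. The unmatched vectors $x-\sigma y_j$ number fewer than $\theta N$ per cell, so the next two parts give $\lesssim\theta N^3/\mu$. Finally, the sum of $|k|$ over any one of the indices $x',j,l$ is $\lesssim1$. Hence, by (T1) again,
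\[
\sum_{x\in U}\mathsf E\,D_2(x)^2\lesssim\mu^{-3}\sum_{j,l}\ \sum_{x\in U,\,x'\in W}|k(x-x'-y_j+y_l)|\lesssim\eta N^3/\mu^3 .
\]
Since $\theta/\mu\lesssim\lambda^2$ and $\eta/\mu^3=\lambda^2$, the Cauchy--Schwarz inequality gives $\mathsf E\sum_{x\in U}|D(x)|\lesssim\lambda N^2$.

For any real $v$ we have $|v|\le\min(|v|,\tau)+v^2/\tau$. Consequently
\[
|\psi-M|\le\min(|\Psi|,\tau)+|D|+\tau\,\mathbf 1\{\mbox{spoiled}\}+|\psi-M|^2/\tau .
\]
Sum over $U$ and take the expectation. By eqs.~(\ref{l2}) and (\ref{trial}) and the two estimates just obtained, each of the four terms is $\lesssim\lambda N^2$. $\square$

\medskip
No independence between $Y$ and $Z$ was used. This is why the explosion can be a many-body process that depends on all the initial positions.

\section{Time integral without gating}
We can now state the main result.

\medskip\noindent\textbf{Theorem.} \emph{Assume eq.~(\ref{small}) and let $X$ be typical, which happens with probability at least $1-1/N$. For every explosion obeying (A)--(C) and all data obeying eq.~(\ref{noise}), the following holds.}

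\emph{(i) The initial structure $X$ is accepted.}

\emph{(ii) For every accepted $Z$ there are a sign $\sigma$ and a vector $z$ such that at least $(1-\epsilon)N$ points of $Z$ lie within $6\Delta$ of distinct atoms of $\sigma X+z$.}

\smallskip\noindent\emph{Proof.} Let $S(U,W)$ be the left side of eq.~(\ref{test}). By eq.~(\ref{PP}), the noise changes it by at most
\[
Cc_*\epsilon\alpha N\delta^3\int_{\mathrm{band}}|F_U||F_W|\,dq\le\epsilon\alpha N^2/200
\]
if $c_*$ is small. The background contributes $\lesssim(\gamma+\eta)N^2$ by eq.~(\ref{kernel}), since it involves $k$ only at distances of at least $a/2>\ell$. The irregular snapshots contribute at most $CN$, and from now on we omit them from the averages.

Let $M_0$ be defined like $M$, but with $k_0(\cdot/\delta)$ in place of $k$. There are at most $4N$ matches, so by eq.~(\ref{kernel}) this replacement costs $\lesssim(\gamma+\eta)N^2$. With Lemma 3 we obtain, for every typical $Z$,
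\begin{equation}\label{master}
\Big|S(U,W)-\Big\langle\sum_{x\in U}M_0(x)\Big\rangle\Big|\le\frac{\epsilon\alpha N^2}{200}+L^C\mathcal EN^2 .
\end{equation}
All terms of $M_0$ are non-negative.

To prove (i), take $Z=X$. Call atom $j$ intact if $|y_j-x_j|\le\delta$. The vectors $x_j-y_j$ of the intact atoms lie in at most 27 cells. Thus $(x_j,j,+)$ is a match for all but $27\theta N$ of them. If it is a match and $x_l\in W$ is also intact, then $M_0(x_j)$ contains a term of at least $f_jf_l$. By (A), the average in eq.~(\ref{master}) is at least $\alpha|U||W|-27\theta N^2-1$. Equation (\ref{small}) now gives eq.~(\ref{test}).

To prove (ii), let $Z$ be accepted. We first compare $Z$ with $X$ on the scale $\Delta$. Apply Lemma 2 with $X$ as the snapshot, with cubes of edge $\Delta$, and with the threshold $\theta_1=\eta^{1/3}\Delta/\delta$. Its hypothesis holds because $\theta_1\le L^{-C_*}$. Call a cube \emph{active} for a sign if it is within distance $3\Delta$ of a heavy cube for that sign. There are at most $C/\theta_1$ active cubes. A \emph{label} of $x\in Z$ is a pair $(j,\sigma)$ for which $x-\sigma x_j$ lies in an active cube, and this vector is the \emph{shift} of the label. Labels do not depend on the snapshot.

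Few points have two labels. Two labels $(j,\sigma)\ne(l,\sigma')$ with shifts in the cubes $Q,Q'$ imply $\sigma'x_l-\sigma x_j\in Q-Q'$. By (T1) for $X$, this has $\lesssim\theta_1^3N$ solutions for given cubes and signs; the case $j=l$ adds at most one. Each solution determines $x$. So $\lesssim\theta_1N$ points have two labels, and by eq.~(\ref{small}) this is fewer than $\epsilon N/50$. Discard them, and let $Z'$ be the rest.

Call disjoint sets $U,W\subset Z'$ \emph{unlinked} if no point of $U$ and point of $W$ have labels with the same sign and with shifts within $3\Delta$ of each other. We claim that unlinked sets satisfy
\begin{equation}\label{unlinked}
|U||W|\le\epsilon N^2/50 .
\end{equation}
By eq.~(\ref{kernel}), $\sum_{x\in U}M_0(x)$ is at most 1 plus a constant times the total weight $f_jf_l$ of the combinations in which $(x,j,\sigma)$ is a match, $x\in U$, $x'\in W$ and
\begin{equation}\label{close}
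|(x-\sigma y_j)-(x'-\sigma y_l)|\le\ell .
\end{equation}
There are three cases.

Suppose that atom $l$ is displaced. For each match, the weights $f_l$ add up to at most $Nb_Z(Y)$. The total is at most $4N^2b_Z(Y)$.

Suppose that atom $j$ is displaced. The weights $f_j$ of such matches in one heavy cell add up to at most $Nb_Z(Y)$. Use eq.~(\ref{heavy}) with $g$ the indicator of the ball of radius $\ell$, for which $\|g\|_*\lesssim1$. The total is $\lesssim N^2b_Z(Y)$.

Suppose that neither is displaced. Then eq.~(\ref{close}) places $x-\sigma x_j$ and $x'-\sigma x_l$ within $3\Delta$ of each other. If the second vector were in a heavy cube of edge $\Delta$, both would be shifts of labels, and $U,W$ would be linked. So it lies in one of a bounded number of light cubes. This leaves at most $C\theta_1N$ choices of $(x',l)$ per match, and the total is at most $C\theta_1N^2$.

Averaging and using (C), we find $\av{\sum_{x\in U}M_0(x)}\lesssim\mathcal EN^2$. Equations (\ref{master}) and (\ref{small}) then give $S(U,W)\le\epsilon\alpha N^2/100$. Since $Z$ passes the test (\ref{test}), the claim (\ref{unlinked}) follows.

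Thus a set that is unlinked with a set of at least $0.4N$ points has at most $\epsilon N/20$ points. Any set of at most $N/2$ unlabelled points is unlinked with the rest of $Z'$, so at most $\epsilon N/20$ points are unlabelled. The two signs are unlinked, so the rarer sign occurs at most $\epsilon N/20$ times. The other sign, $\sigma$, is carried by at least $0.88N$ points.

Let $z$ be the coordinatewise median of the shifts of these points. For each coordinate, the points whose shift exceeds the median by more than $3\Delta$ are unlinked with those at or below the median, and likewise on the other side. Remove these six sets, each of size at most $\epsilon N/20$. Altogether fewer than $\epsilon N$ points have been lost, and every remaining point satisfies $|x-\sigma x_j-z|\le3\sqrt3\,\Delta<6\Delta$. Different points have different partners $j$, because $12\Delta<a$. $\square$

\medskip
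Some loss of atoms is unavoidable at this noise level. Misplacing a single atom changes $J$ by at most $C\sqrt{KN}$, far less than eq.~(\ref{noise}) allows.

\section{The effect of Coulomb expansion}
We now check the conditions for an explosion in which collective motion is added to the uncorrelated damage considered in \cite{Martin}.

Take the sites of a cubic lattice of spacing $2a$ inside a ball. Move each atom from its site by an independent vector shorter than $a/2$. Its distribution is a fixed smooth bump, with density at most $C/a^3$ and Fourier transform at most $Ce^{-\sqrt{a|q|}}$. Let $\Omega$ be the enclosing ball, of radius $R$, and assume $N\ge(a/\delta)^3$.

The pulse is flat and lasts for a time $T$, during which the charge grows linearly. A uniformly charged ball expands self-similarly, with a scale factor obeying $\ddot s=\Lambda t^2/s^2$, $s(0)=1$, $\dot s(0)=0$, for a constant $\Lambda$. The surface moves by $u(t)=(s-1)R$. We take
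\begin{equation}
y_j=s(t)x_j+\xi_j(t),\qquad |\xi_j(t)|\le u(t).
\end{equation}
The pairs $(\xi_j,f_j)$ describe diffusion and ionization. They are independent of each other and of $X$, and the mean of $f_j$ is at least $1/2$ while $u\le\delta/2$. They are otherwise arbitrary. The fully coherent case $\xi_j=0$, $f_j=1$, in which nothing randomizes the late pattern, is included.

\medskip\noindent\textbf{Corollary.} \emph{Choose $q_0$ so that $\gamma=\eta^{1/8}$. Suppose that the final displacement $u_T=u(T)$ satisfies}
\begin{equation}\label{range}
\delta\le u_T\le\epsilon^8(\log N)^{-C}\,a\,(a/\delta)^{1/2}
\end{equation}
\emph{for a sufficiently large $C$. Then, with probability $1-O(1/N)$, the theorem applies with $\alpha$ of order $(\delta/u_T)^{1/4}$ and $\Delta\le\epsilon^{-4}(\log N)^C\delta$.}

\smallskip\noindent\emph{Proof.} Equation (\ref{range}) gives $u_T\le R$, so $1\le s\le2$. Up to constant factors, $u$ and $\dot u$ are then $u_Tt^4/T^4$ and $u_Tt^3/T^4$. The times with $u\le\delta/2$ give (A) with the stated $\alpha$. The density of $u$ over the pulse satisfies $p(u)\le Cu^{-3/4}u_T^{-1/4}$.

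Each probabilistic bound below fails with probability less than $N^{-10}$, taken over the cluster and the snapshots together. By Markov's inequality, for all but a fraction $O(1/N)$ of the clusters these bounds fail for a fraction less than $N^{-9}$ of the snapshots. Uniformity in $q$ and in the centre of a ball is obtained from a grid with $N^C$ points.

At a fixed time the atoms are independent, and their mean density is at most $C/a^3$. Since $aq_0\ge(a/\delta)^{7/8}$ exceeds a high power of $\log N$, the mean of $F_Y$ is at most 1 in the band. The Hoeffding and Chernoff bounds therefore give (B) with $K=C\log N$.

For (C), fix $Z$ and use for each regular snapshot the optimal $\sigma,z$ in $b_Z$. Let $n_Y(x)=1$ if a displaced atom of $\sigma Y+z$ is within $\ell$ of $x\in Z$, and $n_Y(x)=0$ otherwise. Then $Nb_Z(Y)\le K\sum_xn_Y(x)$. For two independent snapshots $Y,Y'$, the Cauchy--Schwarz inequality gives
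\[
\av{b_Z}^2\lesssim N^{-6}+\frac1N\sum_x\av{n_Y(x)}^2=N^{-6}+\frac1N\Big\langle\sum_xn_Y(x)n_{Y'}(x)\Big\rangle .
\]
The last sum is at most the maximum, over $\sigma$ and $z$, of the number of pairs $(j,l)$ of displaced atoms with $|y_j-\sigma y'_l-z|\le2\ell$. This bound no longer involves $Z$.

For fixed $\sigma,z$, the expected number of such pairs with $j\ne l$ is at most $CN(\ell/a)^3$. Each atom is in at most $2K$ of them, so the disjoint-pair argument of Lemma 1 bounds their number by $\lesssim\eta N$.

For $j=l$, given the $\xi$'s, the point $x_j$ must lie in a ball of radius $2\ell/|s-\sigma s'|$. By the Chernoff bound the number of such atoms is $\lesssim1+N\min(1,\ell^3/|u-u'|^3)$. Both $u$ and $u'$ must exceed $\Delta/2$, since otherwise no atom is displaced. Young's inequality now yields
\[
\av{b_Z}^2\lesssim\eta+\ell\int_{\Delta/2}^{u_T}p(u)^2\,du\lesssim\eta+\alpha^2(\delta/\Delta)^{1/2}.
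\]
So (C) holds with $\beta\lesssim\eta^{1/2}+\alpha(\delta/\Delta)^{1/4}$.

Choose $\Delta=\epsilon^{-4}L^C\delta$ with $C$ large. All terms of eq.~(\ref{small}) are then small enough if $\eta\le\epsilon^{15}(\delta/u_T)^2L^{-C'}$ for a large $C'$, and this follows from eq.~(\ref{range}). $\square$

\medskip
A gate that freezes the motion would have to close when $u$ reaches about $\delta$. For fixed $\epsilon$ and up to logarithms, eq.~(\ref{range}) lets the surface travel $(a/\delta)^{1/2}$ interatomic distances. The pulse can then be longer than such a gate by a factor of order $(a/\delta)^{3/8}$, which grows without bound.

\section{Conclusion and outlook}
We have proved that, under conditions (A)--(C) and eq.~(\ref{small}), the ungated composite pattern of an exploding disordered cluster determines its initial structure, up to translation, inversion and a small fraction of the atoms. Unlike the numerical reconstruction of \cite{JOF}, the result uses the whole pulse and covers arbitrarily large clusters. Unlike the treatments in \cite{Quiney,Kozlov,Martin}, it allows correlated motion of the nuclei, and this motion need not be known.

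Three conclusions follow. (i) Within this class of explosions, gating is not needed for uniqueness, even when the intact cluster scatters a small minority of the photons. The late photons are paid for in accuracy, since the permitted noise is proportional to $\alpha$. (ii) Low density helps: apart from logarithms, $\alpha$ may be as small as $\eta^{1/8}$. This agrees with the trend observed in \cite{JOF}. (iii) The required ratio $a/\delta$ grows only as a power of $\log N$ when $K$ does. The individual Patterson peaks need not be resolved.

Several problems remain. The constants and logarithms in eq.~(\ref{small}) have not been optimized, and the inequality is not met by the 200-atom cluster of \cite{JOF} at 0.8~\AA{} resolution. The criterion (\ref{test}) calls for an exhaustive search, and we do not claim that Fienup's algorithm finds an accepted structure. Conditions (A)--(C) have been verified only for the expansion model above, not for molecular dynamics with explicit electrons. Sharply fixed bond lengths lie outside our definition of disorder, and the sorting of orientations has been assumed. The next steps are to examine (A)--(C) on simulated trajectories and to find an efficient search for structures that pass the criterion.

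\end{document}
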